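# Homotopy locally presentable enriched categories: arbitrary bases and the exact role of large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lack and Rosický characterized the enriched categories that come from combinatorial model $\mathcal V$-categories, assuming Vopěnka's principle and that every object of $\mathcal V$ is cofibrant. We prove a characterization that uses no large cardinals and holds for every left proper $\mathcal V$. A version with orthogonality classes holds for every $\mathcal V$, and a five-element example shows that left properness cannot be dropped. We also determine the exact strength of the original theorem: it is equivalent to Vopěnka's principle. Its version for strongly homotopy locally presentable categories is equivalent to the existence of a proper class of almost strongly compact cardinals.

## 1. Introduction

Throughout, $\mathcal V$ is a combinatorial symmetric monoidal model category with cofibrant unit $I$. A $\mathcal V$-category is *fibrant* if its hom-objects are. For a model $\mathcal V$-category $\mathcal M$, we write $\operatorname{Int}\mathcal M$ for the full subcategory of fibrant and cofibrant objects. A *DK-equivalence* is a $\mathcal V$-functor that is a weak equivalence on hom-objects and essentially surjective on homotopy categories. *DK-equivalent* means connected by a zigzag of DK-equivalences between fibrant $\mathcal V$-categories. We work in NBG with global choice.

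### Previous results

**Theorem** (Lack–Rosický [LR, 9.13]). *Assume that every object of $\mathcal V$ is cofibrant, and assume Vopěnka's principle. A fibrant $\mathcal V$-category $\mathcal K$ is homotopy locally presentable if and only if there is a DK-equivalence $\mathcal K\to\operatorname{Int}\mathcal M$ with $\mathcal M$ a combinatorial model $\mathcal V$-category.*

They also define *strongly* homotopy locally presentable categories and leave open whether the two notions agree. They note that Vopěnka's principle seems to be needed for the earlier simplicial arguments of [Ro] as well.

For presentable $\infty$-categories, the comparison with combinatorial model categories needs no large cardinals [Du], [Lu, A.3.7.6]. It has been upgraded to an equivalence of homotopy theories by Pavlov [Pa] and, in the symmetric monoidal case, by Arakawa [Ara]. Haugseng [Ha] rectifies enriched $\infty$-categories under hypotheses that include left properness and the monoid axiom, and Heine [He] relates them to module categories. Barwick [Ba] constructs enriched localizations over tractable bases. Consequences of Vopěnka's principle for localizations appear in [RT] and [LM].

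These results do not determine the strength of the Lack–Rosický theorem, because [LR] tests presentability only on *strictly commuting* filtered diagrams. As we shall see, a fibrant $\mathcal V$-category may have very few of these.

### New results

We call $\mathcal K$ *coherently locally presentable* if it satisfies the definition of [LR] with presentability tested on all filtered weights (Definition 2.2). Condition (2) below expresses the same property using only the original notion.

**Theorem A** (no large cardinals). *For any $\mathcal V$ and any fibrant $\mathcal V$-category $\mathcal K$, the following are equivalent.*

1. *$\mathcal K$ is coherently locally presentable.*
2. *Every fibrant $\mathcal V$-category DK-equivalent to $\mathcal K$ is homotopy locally presentable.*
3. *$\mathcal K$ is DK-equivalent to a small homotopy orthogonality class in $\operatorname{Int}\mathcal M$, for a combinatorial model $\mathcal V$-category $\mathcal M$.*

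*If $\mathcal V$ is left proper, they are equivalent to:*

4. *$\mathcal K$ is DK-equivalent to $\operatorname{Int}\mathcal M$, for a combinatorial model $\mathcal V$-category $\mathcal M$.*

*In (3) one can take $\mathcal M$ to be a presheaf category, and in (4) a left Bousfield localization of one. A span of DK-equivalences always suffices. If all objects of $\mathcal V$ are cofibrant, a single DK-equivalence $\mathcal K\to\operatorname{Int}\mathcal M$ suffices in (4).*

Neither the monoid axiom nor tractability is assumed. Bases covered by (4) but not by [LR] include chain complexes over any commutative ring, simplicial modules, and symmetric spectra, with their usual projective (for spectra, stable) model structures.

Let VP denote Vopěnka's principle, and let SC be the following statement.

> For every uncountable cardinal $\mu$ there is a cardinal $\kappa$ such that every $\kappa$-complete proper filter extends to a $\mu$-complete ultrafilter.

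SC is equivalent to the existence of a proper class of almost strongly compact cardinals [BR, 2.4]. It is much weaker than VP in consistency strength.

**Theorem B.**

(a) *The following are equivalent:*

- *VP;*
- *for every $\mathcal V$, every homotopy locally presentable $\mathcal V$-category satisfies (1)–(3);*
- *every homotopy locally presentable simplicial category satisfies (4).*

(b) *The same equivalences hold with SC in place of VP and "strongly homotopy locally presentable" in place of "homotopy locally presentable".*

(c) *Without further axioms, there is a simplicial category that satisfies (1)–(4) and is not strongly homotopy locally presentable.*

Thus, up to replacing one functor by a span, the Lack–Rosický theorem holds with its original definitions for every left proper base, and its set-theoretic hypothesis is optimal. Part (c) answers their question negatively. The remaining restrictions in Theorem A cannot be dropped.

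**Theorem C.** *There are two bases $\mathcal V_1,\mathcal V_2$, each with five objects and satisfying the monoid axiom, with the following properties.*

(a) *Some coherently locally presentable $\mathcal V_1$-category is not DK-equivalent to $\operatorname{Int}\mathcal M$ for any model $\mathcal V_1$-category $\mathcal M$.*

(b) *$\mathcal V_2$ is left proper, and some fibrant $\mathcal V_2$-category $\mathcal K$ is DK-equivalent to $\operatorname{Int}\mathcal V_2$ but admits no DK-equivalence $\mathcal K\to\operatorname{Int}\mathcal M$ for any model $\mathcal V_2$-category $\mathcal M$.*

## 2. Definitions

Until Section 8, $\mathcal M$ is a combinatorial model $\mathcal V$-category and $\mathcal K$ is a fibrant $\mathcal V$-category. We write $v\cdot X$ for copowers, $\mathcal K_0$ for the underlying category, and $\simeq$ for isomorphism in a homotopy category. The replacement functors $Q,R$ are accessible ordinary functors given by the small object argument. For $X$ cofibrant and $Z$ fibrant,
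$$\operatorname{Ho}\mathcal M(X,Z)\cong\operatorname{Ho}\mathcal V(I,\mathcal M(X,Z)).\tag{2.1}$$

A regular cardinal $\lambda$ is *admissible* if $\mathcal M_0$ and $\mathcal V_0$ are locally $\lambda$-presentable, their generating cofibrations and trivial cofibrations have $\lambda$-presentable domains and codomains, and their weak equivalences are closed under $\lambda$-filtered colimits. Fibrations are then closed under these colimits too. All sufficiently large regular cardinals are admissible [Du, §7].

### Shapes and charts

A *shape* is a small $\mathcal V$-category with cofibrant hom-objects. A small ordinary category is regarded as a shape by taking the free $\mathcal V$-category on it.

For a shape $\mathcal D$, the maps $\mathcal D(d,-)\cdot i$ are pointwise (trivial) cofibrations whenever $i$ is a (trivial) cofibration. Hence $[\mathcal D,\mathcal M]$ has the projective model structure. It is a combinatorial model $\mathcal V$-category whose cofibrations are pointwise cofibrations. Put $P\mathcal D=[\mathcal D^{op},\mathcal V]$, with Yoneda embedding $y$. If $\mathcal V$ is left proper, so is $P\mathcal D$.

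If $T\colon\mathcal D\to\mathcal M$ is pointwise cofibrant, the adjunction
$$\mathcal M(G*T,Z)\cong P\mathcal D(G,\mathcal M(T,Z))$$
is Quillen. Together with (2.1), this shows that $G*T$ is cofibrant and homotopy invariant in both variables, for $G$ cofibrant and $T$ pointwise cofibrant.

A *chart* of $\mathcal K$ is a $\mathcal V$-functor $H\colon\mathcal D\to\mathcal K$ from a shape that is a weak equivalence on hom-objects.

**Lemma 2.1.** *Every set of objects of $\mathcal K$ is the image of a chart.*

*Proof.* Let $\mathcal A$ be the full subcategory on the given set. Work in the locally presentable category of $\mathcal V$-categories with this object set. Apply the small object argument to the map from the initial object to $\mathcal A$, freely attaching generating cofibrations $i$ of $\mathcal V$ to hom-objects. This gives $\mathcal D\to\mathcal A$, a trivial fibration on hom-objects.

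The initial object has cofibrant hom-objects. Suppose $\mathcal B'$ arises from $\mathcal B$ by attaching $i$ at $(a,b)$. By the standard word-length filtration [SS, §6], each $\mathcal B(u,v)\to\mathcal B'(u,v)$ is a countable composite of pushouts of the maps
$$\mathcal B(b,v)\otimes\mathcal B(b,a)^{\otimes(n-1)}\otimes\mathcal B(u,a)\otimes i^{\square n},\qquad n\ge1,$$
where $\square$ is the pushout-product. These are cofibrations if $\mathcal B$ is a shape. Colimits of chains are computed on hom-objects, so $\mathcal D$ is a shape. ∎

### Homotopy colimits

Let $S\colon\mathcal D\to\mathcal K$ be a diagram on a shape and let $G\in P\mathcal D$ be cofibrant. A cocone $\delta\colon G\to\mathcal K(S,C)$ is a *homotopy colimit* if
$$\mathcal K(C,X)\to P\mathcal D(G,\mathcal K(S,X))$$
is a weak equivalence for all $X$. If these always exist, $\mathcal K$ is *homotopy cocomplete*.

A *resolution* of a diagram in $\mathcal M$ is a pointwise weak equivalence to it from a pointwise cofibrant diagram. A projective cofibrant replacement gives one that is a pointwise trivial fibration. For a $\mathcal V$-functor $F\colon\mathcal K\to\mathcal M$ and a resolution $T\to FS$, the cocone $\delta$ induces
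$$\delta^F\colon G*T\to G*FS\to FC.$$
We say that $F$ *preserves* $\delta$ if $\delta^F$ is a weak equivalence. This is independent of $T$, because a projective cofibrant replacement of $T$ maps over $FS$ to one of $FS$. A functor into the presheaf category of a shape preserves $\delta$ exactly when all its evaluations do.

A weight $G\in P\mathcal D$ is *$\lambda$-filtered* if $G=\operatorname{colim}_jG_j$ for a projectively cofibrant $\lambda$-filtered diagram $(G_j)$ in which each $G_j$ receives a weak equivalence from a representable. Such a weight is cofibrant.

For an ordinary $\lambda$-filtered category $\mathbb J$, take a projective cofibrant replacement $G_j\to y(j)$ of the Yoneda diagram, and put $G_{\mathbb J}=\operatorname{colim}G_j$. The trivial fibrations $G_j\to y(j)$ have sections, so $G_{\mathbb J}$ is a $\lambda$-filtered weight. The map $G_{\mathbb J}\to\operatorname{colim}y(j)=\Delta I$ is a weak equivalence: at each object it is the colimit of a weak equivalence between projectively cofibrant diagrams in $\mathcal V$.

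The homotopy colimit of an ordinary diagram $\mathbb J\to\mathcal K_0$ is the one weighted by $G_{\mathbb J}$. As in [LR, 5.3], any other cofibrant replacement of $\Delta I$ would do. If $\lambda$ is admissible and $T\colon\mathbb J\to\mathcal M$ is pointwise cofibrant, then
$$G_{\mathbb J}*T\to\operatorname{colim}T\quad\text{is a weak equivalence,}\tag{2.2}$$
being the colimit of the weak equivalences $G_j*T\to Tj$.

### Presentability

An *embedding* is a $\mathcal V$-functor $E\colon\mathcal K\to\mathcal M$ with fibrant values such that
$$\mathcal K(X,Y)\to\mathcal M(EX,EY)\to\mathcal M(QEX,EY)$$
is always a weak equivalence. Here $QEX\to EX$ may be replaced by any weak equivalence from a cofibrant object. The *image* of $E$ is the class of fibrant objects weakly equivalent to some $EX$.

A small full subcategory $\mathcal A\subseteq\mathcal K$ is *dense* if $\mathcal K(H,-)\colon\mathcal K\to P\mathcal D$ is an embedding for a chart $H$ onto the objects of $\mathcal A$. Lemma 4.1 shows that the choice of chart does not matter.

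**Definition 2.2.** An object $A$ is *homotopy $\lambda$-presentable* if $\mathcal K(A,-)$ preserves homotopy colimits of ordinary $\lambda$-filtered diagrams. It is *coherently $\lambda$-presentable* if $\mathcal K(A,-)$ preserves all homotopy colimits with $\lambda$-filtered weights.

A homotopy cocomplete $\mathcal K$ is:

- *homotopy locally presentable* if, for some $\lambda$, it has a small dense subcategory of homotopy $\lambda$-presentable objects;
- *coherently locally presentable* if, for some $\lambda$, it has a small dense subcategory of coherently $\lambda$-presentable objects;
- *strongly homotopy locally presentable* if, for some $\lambda$, it has a small full subcategory $\mathcal A$ of homotopy $\lambda$-presentable objects such that every object is the homotopy colimit of an ordinary $\lambda$-filtered diagram in $\mathcal A_0$.

Suppose all objects of $\mathcal V$ are cofibrant. Then every small $\mathcal V$-category is a shape, diagrams in $\mathcal V$ need no resolution, and presheaf categories have an enriched cofibrant replacement $Q$ ([Sh, 24.2], [LR, Appendix]). A functor $E$ into such a category with fibrant values is an embedding exactly when $QE$ is a weak equivalence on hom-objects. So the first and third notions are then those of [LR, 9.6].

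## 3. Reflective classes

Let $\mathcal L$ be a *replete* class of fibrant objects of $\mathcal M$, meaning that it contains every fibrant object weakly equivalent to a member. Let $\mathcal L^\circ$ be the full $\mathcal V$-subcategory on its cofibrant members.

A map $f$ is an *$\mathcal L$-equivalence* if $\mathcal M(Qf,Z)$ is a weak equivalence for all $Z\in\mathcal L$. The class $\mathcal L$ is *reflective* if every cofibrant object has a *reflection*, that is, an $\mathcal L$-equivalence to an object of $\mathcal L$.

For a set $\Sigma$ of maps, let $\operatorname{Loc}\Sigma$ consist of the fibrant $Z$ such that $\mathcal M(Qf,Z)$ is a weak equivalence for all $f\in\Sigma$. We call such a class *set-determined*. The categories $(\operatorname{Loc}\Sigma)^\circ$ are the *small homotopy orthogonality classes* in $\operatorname{Int}\mathcal M$.

**Lemma 3.1.**

(a) *An $\mathcal L$-equivalence between objects of $\mathcal L$ is a weak equivalence.*

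(b) *For admissible $\lambda$, the $\mathcal L$-equivalences are closed under $\lambda$-filtered colimits.*

(c) *An $\mathcal L$-equivalence $e$ that is a cofibration between cofibrant objects lifts against every fibration $p\colon Z\to Z'$ between objects of $\mathcal L$.*

*Proof.* Part (a) follows from (2.1) and the Yoneda lemma. For (b), by (2.2) the map $\operatorname{colim}f_j$ is weakly equivalent to $G_{\mathbb J}*Qf_\bullet$, and
$$\mathcal M(G_{\mathbb J}*Qf_\bullet,Z)=P\mathbb J(G_{\mathbb J},\mathcal M(Qf_\bullet,Z))$$
is a weak equivalence for $Z\in\mathcal L$. For (c), both $\mathcal M(e,Z)$ and $\mathcal M(e,Z')$ are trivial fibrations. So the pullback-hom of $e$ and $p$ is a trivial fibration, and we use that $I$ is cofibrant. ∎

**Lemma 3.2.** *A set-determined class $\mathcal L$ is closed under $\lambda$-filtered colimits for all sufficiently large $\lambda$. There is an accessible functor $L$ with values in $\mathcal L$ and a natural cofibration $X\to LX$ that is a reflection for cofibrant $X$.*

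*Proof.* We may take $\Sigma$ to consist of cofibrations between cofibrant objects. Let $\Lambda$ consist of the generating trivial cofibrations and the maps $i\square f$, with $f\in\Sigma$ and $i$ a generating cofibration of $\mathcal V$. Then $\mathcal L$ is the class of $\Lambda$-injective objects, which gives the first claim.

Construct $L$ by the small object argument on $\Lambda$. For $Z\in\mathcal L$, the map $\mathcal M(g,Z)$ is a trivial fibration for $g\in\Lambda$, hence for every relative $\Lambda$-cell complex $g$. ∎

**Lemma 3.3.** *A reflective class $\mathcal L$ that is closed under $\kappa$-directed colimits for some $\kappa$ is set-determined.*

*Proof.* Enlarge $\kappa$ so that it is admissible and $Q$ preserves $\kappa$-filtered colimits. Let $\Sigma$ consist of one reflection $Qm\to Z_m$ for each $\kappa$-presentable $m$, up to isomorphism. Then $\mathcal L\subseteq\operatorname{Loc}\Sigma$. Let $L$ be the functor of Lemma 3.2 for $\operatorname{Loc}\Sigma$. By Lemma 3.1(c) and (a), the map $Qm\to Z_m$ extends to a weak equivalence $LQm\to Z_m$. So $LQm\in\mathcal L$.

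Write $Z\in\operatorname{Loc}\Sigma$ as a $\kappa$-directed colimit of $\kappa$-presentable objects $m_j$. The map
$$QZ=\operatorname{colim}Qm_j\to\operatorname{colim}LQm_j$$
is a $\operatorname{Loc}\Sigma$-equivalence with target in $\mathcal L$. By Lemma 3.1(a) it is a weak equivalence, so $Z\in\mathcal L$. ∎

For tractable $\mathcal V$, the next result is due to Barwick [Ba].

**Proposition 3.4.** *Let $\mathcal M$ be left proper and $\mathcal L$ set-determined. The cofibrations and the $\mathcal L$-equivalences form a combinatorial model $\mathcal V$-category $\mathcal M_{\mathcal L}$ with $\operatorname{Int}\mathcal M_{\mathcal L}=\mathcal L^\circ$.*

*Proof.* We claim that a cofibration $g\colon X\to Y$ is an $\mathcal L$-equivalence if and only if $\mathcal M(g,Z)$ is a trivial fibration for all $Z\in\mathcal L$.

Suppose $g$ is an $\mathcal L$-equivalence. Factor $QX\to Y$ as a cofibration $g'\colon QX\to Y'$ followed by a weak equivalence, and put $N=X\sqcup_{QX}Y'$. The map $\mathcal M(N,Z)\to\mathcal M(X,Z)$ is a pullback of the trivial fibration $\mathcal M(g',Z)$. By left properness, $N\to Y$ is a weak equivalence between cofibrant objects of $X/\mathcal M$. By Ken Brown's lemma, $\mathcal M(Y,Z)\to\mathcal M(N,Z)$ is a weak equivalence. So the fibration $\mathcal M(g,Z)$ is trivial.

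For the converse, note that every $X$ has a cofibration $e_X\colon X\to X^*$ that is an $\mathcal L$-equivalence with $X^*\in\mathcal L$. To get it, push out $QX\to LQX$ along $QX\to X$, use left properness, and replace fibrantly. The hypothesis on $g$ gives $h$ with $hg=e_X$. The first half gives $k$ with $ke_X=e_Yg$. Now $kh$ and $e_Y$ have the same image under the trivial fibration $\mathcal M(g,Y^*)$. They are therefore joined by a map $I'\to\mathcal M(Y,Y^*)$ from a cylinder on $I$. Its transpose $Y\to(Y^*)^{I'}$ is a right homotopy. Thus both $hg$ and $kh$ are $\mathcal L$-equivalences, and hence so are $h$ and $g$. This proves the claim.

By the claim, cofibrations that are $\mathcal L$-equivalences are closed under pushout, transfinite composition, and pushout-product with cofibrations of $\mathcal V$. The $\mathcal L$-equivalences form the preimage of the weak equivalences under $LQ$. They therefore form an accessible, accessibly embedded subcategory of the arrow category [Lu, A.2.6.5–6]. They contain the trivial fibrations, satisfy two-out-of-three, and are closed under retracts. These are the hypotheses of Smith's theorem [Be, 1.7 and 1.15], which gives the model structure. It is enriched by the closure under pushout-products.

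Objects of $\mathcal L$ are fibrant in it by the claim. Conversely, its fibrant objects are $\Lambda$-injective and so lie in $\mathcal L$. ∎

## 4. Embeddings

**Lemma 4.1.** *Let $H\colon\mathcal B\to\mathcal K$ be a chart onto the objects of $\mathcal A$. Then $E=\mathcal K(H,-)$ is an embedding if and only if every $X$ is a weighted homotopy colimit of a diagram in $\mathcal A$, preserved by $\mathcal K(A,-)$ for all $A\in\mathcal A$.*

*Proof.* If $E$ is an embedding, then $q\colon QEX\to\mathcal K(H,X)$ is a homotopy colimit by definition. For $A=Hb$, use the resolution $\mathcal B(b,-)\to\mathcal K(A,H)$. The comparison map is then the weak equivalence $q_b$.

Conversely, let $\delta\colon G\to\mathcal K(S,X)$ be as stated, and let $T\to ES$ be a resolution. Then $\delta^E\colon G*T\to EX$ is a weak equivalence from a cofibrant object. The map to be tested is the composite
$$\mathcal K(X,Y)\to P\mathcal D(G,\mathcal K(S,Y))\to P\mathcal D(G,P\mathcal B(T,EY))=P\mathcal B(G*T,EY).$$
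The first arrow is a weak equivalence. So is the second, provided the embedding condition holds for the pairs $(Hb,Y)$. Tested with $y(b)\to EHb$, that condition is the Yoneda lemma. ∎

For the rest of this section, $E\colon\mathcal K\to\mathcal M$ is an embedding with image $\mathcal L$. The following standard comma construction takes the place of enriched cofibrant replacement.

**Lemma 4.2.** *There are DK-equivalences $\mathcal K\leftarrow\mathcal K'\to\mathcal L^\circ$ with $\mathcal K'$ fibrant.*

*Proof.* Let $\mathcal K'$ be the full subcategory of the comma $\mathcal V$-category $\mathcal M\downarrow E$ on the maps $QEX\to EX$. Thus
$$\mathcal K'(X,Y)=\mathcal K(X,Y)\times_{\mathcal M(QEX,EY)}\mathcal M(QEX,QEY).$$
The first projection is a pullback of a trivial fibration. The second is then a weak equivalence by two-out-of-three. Both functors are essentially surjective on homotopy categories. ∎

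**Lemma 4.3.** *Let $S\colon\mathcal D\to\mathcal K$ be a diagram, $G$ a cofibrant weight, and $T\to ES$ a resolution.*

(a) *Every morphism $G*T\to EC$ of $\operatorname{Ho}\mathcal M$ is represented by some $\delta^E$. A cocone $\delta$ is a homotopy colimit if and only if $\delta^E$ is an $\mathcal L$-equivalence.*

(b) *If $\mathcal L$ is reflective, then $\mathcal K$ is homotopy cocomplete. The converse holds when $E=\mathcal K(H,-)$ for a chart $H$.*

*Proof.* Since $E$ is an embedding, the map
$$\rho_X\colon P\mathcal D(G,\mathcal K(S,X))\to P\mathcal D(G,\mathcal M(T,EX))=\mathcal M(G*T,EX)$$
is a weak equivalence between fibrant objects. Also $\rho_C$ sends $\delta$ to $\delta^E$. With (2.1), this gives the first assertion.

Lift $\delta^E$ to $G*T\to QEC$. The map defining the homotopy colimit, followed by $\rho_X$, is
$$\mathcal K(C,X)\xrightarrow{\sim}\mathcal M(QEC,EX)\to\mathcal M(G*T,EX).$$
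This proves (a), and hence the first half of (b). For the converse, take $S=H$ and the resolution $y\to EH$, so that $G*y=G$. ∎

From now on, let $\lambda$ be admissible.

**Lemma 4.4.** *Let $(Z_j)$ be a $\lambda$-filtered diagram in $\mathcal L$, and choose objects $X_j$ with $EX_j\simeq Z_j$. There are a diagram $S$ with values among the $X_j$, a resolution $T\to ES$, and a $\lambda$-filtered weight $G$ such that $G*T\simeq\operatorname{colim}Z_j$.*

*Proof.* Let $S\colon\mathcal D\to\mathcal K$ be a chart onto the $X_j$, with $Sd_j=X_j$. Choose $T\to ES$ to be a pointwise trivial fibration. Since $E$ is an embedding, $T$ is a weak equivalence on hom-objects.

Let $(G_j)$ be a projective cofibrant replacement of the diagram $j\mapsto\mathcal M(T,Z_j)$ in $P\mathcal D$. Choose weak equivalences $u_j\colon Td_j\to Z_j$. Each induces a weak equivalence $y(d_j)\to\mathcal M(T,Z_j)$, which lifts to a weak equivalence $y(d_j)\to G_j$. So $G=\operatorname{colim}G_j$ is $\lambda$-filtered.

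The counit maps $G_j*T\to Z_j$ are natural in $j$. They are weak equivalences, because precomposing with the weak equivalence $y(d_j)*T\to G_j*T$ gives $u_j$. Now take the colimit. ∎

Call a cofibrant $c\in\mathcal M$ *$\lambda$-compact for $\mathcal L$* if
$$\operatorname{colim}\mathcal M(c,Z_j)\to\mathcal M(c,Z)$$
is a weak equivalence whenever $(Z_j)$ is a $\lambda$-filtered diagram in $\mathcal L$ and $\operatorname{colim}Z_j\to Z$ is an $\mathcal L$-equivalence with $Z\in\mathcal L$. This property is invariant under $\mathcal L$-equivalences between cofibrant objects.

**Lemma 4.5.**

(a) *If $c=QEA$ is $\lambda$-compact for $\mathcal L$, then $A$ is coherently $\lambda$-presentable.*

(b) *A homotopy $\lambda$-presentable object $c$ of $\mathcal L^\circ$ is $\lambda$-compact for $\mathcal L$.*

*Proof.* (a) Let $\delta\colon G\to\mathcal K(S,C)$ be a homotopy colimit, where $G=\operatorname{colim}G_j$ is $\lambda$-filtered with weak equivalences $y(d_j)\to G_j$. Choose a resolution $T\to ES$ that is a pointwise trivial fibration. Factor, naturally in $j$,
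$$G_j*T\to Z_j\to EC$$
as a trivial cofibration followed by a fibration. Then $Td_j\to Z_j$ is a weak equivalence of fibrant objects, so $Z_j\in\mathcal L$. By Lemma 4.3, $\operatorname{colim}Z_j\to EC$ is an $\mathcal L$-equivalence.

Choose a resolution $T'\to\mathcal M(c,T)$. The composite
$$G_j*T'\to\mathcal M(c,G_j*T)\to\mathcal M(c,Z_j)$$
is a weak equivalence, as one sees by precomposing with $T'd_j\to G_j*T'$. Hence both arrows in
$$G*T'\to\operatorname{colim}\mathcal M(c,Z_j)\to\mathcal M(c,EC)$$
are weak equivalences. Thus $\mathcal M(c,E-)$ preserves $\delta$. So does $\mathcal K(A,-)$, which maps to it by a natural weak equivalence.

(b) Let $(Z_j)$ and $Z$ be as in the definition. Replace $(Z_j)$ by a projective cofibrant replacement, and lift the map from its colimit to $QZ$. We may thus assume that the cocone $Z_j\to Z$ lies in $\mathcal L^\circ$. By (2.2) and Lemma 4.3, applied to the inclusion $\mathcal L^\circ\to\mathcal M$, it is a homotopy colimit there. By (2.2) in $\mathcal V$, its preservation by $\mathcal M(c,-)$ is the required statement. ∎

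## 5. Proof of Theorem A

Consider the following property.

> **(P)** For some chart $H$, the functor $\mathcal K(H,-)$ is an embedding with set-determined image.

**Step 1: (1) implies (P).** Let $H$ be a chart onto a dense subcategory of coherently $\lambda$-presentable objects, and let $\mathcal L$ be the image of $E=\mathcal K(H,-)$. We may enlarge $\lambda$ to be admissible. By Lemma 4.3, $\mathcal L$ is reflective.

Given a $\lambda$-filtered diagram $(Z_j)$ in $\mathcal L$, take $S,T,G$ as in Lemma 4.4, and let $C$ be the homotopy colimit of $S$ weighted by $G$. All evaluations of $E$ preserve this homotopy colimit, so
$$EC\simeq G*T\simeq\operatorname{colim}Z_j.$$
The last object is fibrant and therefore lies in $\mathcal L$. Now apply Lemma 3.3.

**Step 2: if $\mathcal K$ has any embedding $E\colon\mathcal K\to\mathcal M$ with set-determined image $\mathcal L$, then (1) holds.** By Lemmas 3.2 and 4.3, $\mathcal K$ is homotopy cocomplete.

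By uniformization [AR, 2.19], there are arbitrarily large $\lambda$ such that $Q$ and the copower functor preserve $\lambda$-filtered colimits and $\lambda$-presentable objects. Choose one that is admissible and such that $\mathcal L$ is closed under $\lambda$-filtered colimits.

If $m$ is $\lambda$-presentable, then $\mathcal M(Qm,-)$ preserves $\lambda$-filtered colimits. This follows by testing against $\lambda$-presentable $v\in\mathcal V$, since $\mathcal V_0(v,\mathcal M(Qm,-))=\mathcal M_0(v\cdot Qm,-)$. By Lemma 3.1(a), $Qm$ is $\lambda$-compact for $\mathcal L$, and hence so is $LQm$. Choose $A_m$ with $EA_m\simeq LQm$, one for each isomorphism class of $m$. These objects are coherently $\lambda$-presentable by Lemma 4.5(a).

For $X\in\mathcal K$, write $EX$ as a $\lambda$-filtered colimit of $\lambda$-presentable objects $m_j$. By Lemma 3.1, $QEX\to\operatorname{colim}LQm_j$ is a weak equivalence. By Lemmas 4.4 and 4.3(a), $X$ is a homotopy colimit of objects $A_m$ with a $\lambda$-filtered weight. Lemma 4.1 shows that the $A_m$ are dense.

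**Step 3: (1) is invariant under DK-equivalence.** By Steps 1 and 2, (1) is equivalent to (P). Let $W\colon\mathcal K\to\mathcal K'$ be a DK-equivalence. Recall that composition with a homotopy equivalence induces weak equivalences on hom-objects.

If $E'=\mathcal K'(H',-)$ witnesses (P), then $E'W$ is an embedding with the same image, and Step 2 applies to $\mathcal K$.

If $E=\mathcal K(H,-)$ witnesses (P), then $WH$ is a chart. Put $E'=\mathcal K'(WH,-)$. The natural weak equivalence $E\to E'W$ gives the embedding condition for $E'$ on the pairs $(WX,WY)$. Every object of $\mathcal K'$ is homotopy equivalent to some $WX$, so $E'$ is an embedding with the same image as $E$.

**Step 4: conclusion.** Step 1 and Lemma 4.2 give (1)⇒(3), with a span and a presheaf category. Step 2, applied to the inclusion $\mathcal L^\circ\to\mathcal M$, and Step 3 give (3)⇒(1). Step 3 also gives (1)⇒(2).

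Assume (2). By Lemmas 4.2 and 4.3, $\mathcal K$ is DK-equivalent to $\mathcal L^\circ$ for a reflective class $\mathcal L$ in a presheaf category. So $\mathcal L^\circ$ is homotopy locally presentable. After enlarging $\lambda$, Lemma 4.5(b) and (a) show that it is coherently locally presentable. Step 3 gives (1).

Condition (4) is the case $\Sigma=\emptyset$ of (3). If $\mathcal V$ is left proper, then (P), Lemma 4.2 and Proposition 3.4 give (4). If all objects of $\mathcal V$ are cofibrant, then $\mathcal V$ is left proper and we may take $Q$ enriched. In that case $QE\colon\mathcal K\to\mathcal L^\circ=\operatorname{Int}\mathcal M_{\mathcal L}$ is a DK-equivalence. ∎

## 6. The large cardinal hypotheses suffice

Suppose $\mathcal K$ is homotopy locally presentable, or strongly so, as witnessed by $\mathcal A$ and $\lambda$. By Lemmas 4.1 and 4.3, a chart onto $\mathcal A$ gives an embedding $E\colon\mathcal K\to\mathcal M$ into a presheaf category, with reflective image $\mathcal L$. By Step 2, it suffices to show that $\mathcal L$ is set-determined.

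### Vopěnka's principle

This argument follows Rosický–Tholen [RT]. VP says that every ordinal-indexed sequence $(A_\alpha)$ in a locally presentable category admits a map $A_\alpha\to A_\beta$ for some $\alpha<\beta$ [AR, 6.3]. Consequently, every class of objects in such a category has a weakly initial subset.

**Proposition 6.1.** *Under VP, every reflective class $\mathcal L$ is set-determined.*

*Proof.* Let $\mathcal W$ be the class of $\mathcal L$-equivalences that are cofibrations between cofibrant objects. For each generating cofibration $i$ of $\mathcal M$, choose a weakly initial set among the squares $i\to w$ with $w\in\mathcal W$, viewed as objects of $i/\mathcal M_0^{\to}$. Let $\Sigma$ be the set of maps $w$ that occur. Then $\mathcal L\subseteq\operatorname{Loc}\Sigma$.

Let $Z\in\operatorname{Loc}\Sigma$. Factor a reflection of $QZ$ as a trivial cofibration followed by a fibration $p$. Factor $p=p'e$ with $e$ a cofibration and $p'$ a trivial fibration, so that $e\in\mathcal W$. Any square $i\to p$ factors through $e$, by lifting against $p'$. It therefore factors through some $w\in\Sigma$. By Lemma 3.1(c) for $\operatorname{Loc}\Sigma$, it has a filler. Thus $p$ is a trivial fibration and $Z\in\mathcal L$. ∎

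### Almost strongly compact cardinals

The following argument is inspired by work on images of accessible functors [BR], [BU]. For an ultrafilter $U$, put
$$\prod\nolimits_UX_n=\operatorname{colim}_{u\in U}\prod_{n\in u}X_n.$$
Write $X^U$ for the ultrapower and $d_X\colon X\to X^U$ for the diagonal. If $U$ is $\mu$-complete, the colimit is $\mu$-directed. For admissible $\mu$, these ultraproducts therefore preserve fibrations, and weak equivalences between fibrant objects.

**Lemma 6.2.** *If $\mathcal K$ is strongly homotopy locally presentable, then $\mathcal L$ is closed under $\mu$-complete ultraproducts for all sufficiently large $\mu$.*

*Proof.* Let $T$ be the ordinary functor $QE\colon\mathcal A_0\to\mathcal M_0$. The functor $E$ preserves homotopy colimits of ordinary $\lambda$-filtered diagrams. So $\mathcal L$ consists of the fibrant objects weakly equivalent to $G_{\mathbb J}*TS$ for some $\lambda$-filtered diagram $S\colon\mathbb J\to\mathcal A_0$.

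Here $\lambda$ need not be admissible, so we need a substitute for (2.2). We claim that for every filtered diagram $N\colon\mathbb J\to\mathbf{Set}$, the map $G_{\mathbb J}*(N\cdot I)\to\operatorname{colim}(N\cdot I)$ is a weak equivalence. A cosimplicial frame on $I$ gives a left Quillen functor $\Phi\colon\mathbf{sSet}\to\mathcal V$ with $\Phi\Delta^0=I$ [Ho, §5.4]. Let $\tilde N\to N$ be a projective cofibrant replacement in simplicial sets. The maps
$$G_{\mathbb J}*\Phi N\leftarrow G_{\mathbb J}*\Phi\tilde N\to\operatorname{colim}\Phi\tilde N\to\operatorname{colim}\Phi N$$
are weak equivalences. For the middle one, regard $\Phi\tilde N$ as a cofibrant weight. For the last, use that filtered colimits of simplicial sets preserve weak equivalences. The claim follows.

Define an accessible functor
$$F\colon[\mathcal A_0^{op},\mathbf{Set}]\to\mathcal M_0,\qquad F(B)=R\big(Q(B\cdot I)*T\big).$$
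If $B=\operatorname{colim}_j\mathcal A_0(-,Sj)$, the claim shows that the cofibrant weight $G_{\mathbb J}*yS$ is weakly equivalent to $B\cdot I$. Hence $F(B)\simeq G_{\mathbb J}*TS$. So $\mathcal L$ consists of the fibrant objects weakly equivalent to $F(B)$ for a *$\lambda$-flat* $B$, that is, one whose category of elements is $\lambda$-filtered.

It remains to check two facts for $\mu$-complete $U$, with $\mu$ sufficiently large.

*An ultraproduct of $\lambda$-flat presheaves $B_n$ is $\lambda$-flat.* A diagram of size less than $\lambda$ in its category of elements lifts, for $U$-almost all $n$, to the elements of $B_n$, over a fixed diagram in $\mathcal A_0$. Choose a cocone for each such $n$. If $\mu>2^{|\mathcal A_0|+\lambda}$, then almost all of them lie over the same cocone in $\mathcal A_0$. These define a cocone in the ultraproduct.

*$F$ commutes with ultraproducts.* Choose $\nu$ so that both categories are locally $\nu$-presentable and $F$ preserves $\nu$-filtered colimits. With $b$ and $c$ ranging over skeleta of the $\nu$-presentable objects, we have
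$$\mathcal M_0(c,FB)\cong\int^b\operatorname{Hom}(b,B)\times\mathcal M_0(c,Fb).$$
For $\mu\ge\nu$, both $\operatorname{Hom}(b,-)$ and $\mathcal M_0(c,-)$ commute with $\prod_U$. The coend is a coequalizer of coproducts of the sets $\operatorname{Hom}(b,B)$, with index sets independent of $B$. On sets, $\prod_U$ preserves coproducts of fewer than $\mu$ terms and, by countable completeness, coequalizers. So for large $\mu$,
$$\mathcal M_0\big(c,F\textstyle\prod_UB_n\big)\cong\mathcal M_0\big(c,\prod_UFB_n\big)$$
naturally in $c$. The objects $c$ are dense, which finishes the proof. ∎

**Lemma 6.3.** *Let $\mu$ be admissible, and let $\mathcal L$ be reflective and closed under $\mu$-complete ultraproducts. Let $\kappa\ge\mu$ be regular, and suppose every $\kappa$-complete proper filter extends to a $\mu$-complete ultrafilter. Then $\mathcal L$ is closed under $\kappa$-directed colimits.*

*Proof.* Let $(X_j)$ be a $\kappa$-directed diagram in $\mathcal L$. Its colimit is fibrant and homotopy invariant, so we may assume the diagram is projectively cofibrant. Choose a reflection $\operatorname{colim}X_j\to Z$. Factor the map from $(X_j)$ to the constant diagram $Z$ as a projective trivial cofibration followed by a fibration. We may thus assume that each $X_j\to Z$ is a fibration, that $X=\operatorname{colim}X_j$ is cofibrant, and that $p\colon X\to Z$ is a reflection. We show that $p$ is a trivial fibration.

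Let $U$ be a $\mu$-complete ultrafilter on the index poset containing all the sets $\{k:k\ge j\}$. The maps $X_j\to\prod_{k\ge j}X_k$ induce a map $\iota\colon X\to\prod_UX_j$. Its composite with $\prod_UX_j\to X^U$ is $d_X$.

Factor $p=p'e$ with $e\colon X\to Z'$ a cofibration and $p'$ a trivial fibration. In the commutative square
$$\begin{array}{ccc}X&\xrightarrow{\ \iota\ }&\prod_UX_j\\ {\scriptstyle e}\downarrow&&\downarrow\\ Z'&\xrightarrow{\,d_Zp'\,}&Z^U\end{array}$$
the right side is a fibration between objects of $\mathcal L$. Lemma 3.1(c) gives a filler. Composing it to $X^U$, we get $h\colon Z'\to X^U$ with $he=d_X$ and $p^Uh=d_Zp'$.

Consider a generating cofibration $i\colon c\to c'$ and maps $a\colon c\to X$ and $b\colon c'\to Z$ with $pa=bi$. Lifting against $p'$ gives $w\colon c'\to Z'$ with $wi=ea$ and $p'w=b$. Then
$$hwi=d_Xa,\qquad p^Uhw=d_Zb.$$
Since $c$ and $c'$ are $\mu$-presentable, $hw$ factors through the power $X^u$ for some $u\in U$. After shrinking $u$, both equations hold at that stage. Projecting to any coordinate of $X^u$ solves the lifting problem. ∎

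Under SC, a cardinal $\kappa$ as in Lemma 6.3 exists for every $\mu$, since the filter extension property passes to larger $\kappa$. Lemmas 6.2, 6.3 and 3.3 then show that $\mathcal L$ is set-determined.

This proves that the first statement implies the second in both (a) and (b) of Theorem B. The second implies the third by Theorem A.

## 7. The large cardinal hypotheses are necessary

In this section $\mathcal V=\mathbf{sSet}$, and ordinary categories have discrete hom-objects.

**Lemma 7.1.** *Let $\mathcal C$ be a cocomplete ordinary category. Let $\pi\colon\mathcal K\to\mathcal C$ be essentially surjective and a trivial fibration on hom-objects.*

(a) *$\mathcal K$ is homotopy cocomplete. A cocone is a homotopy colimit exactly when its image is a weighted colimit in $\mathcal C$.*

(b) *A small full subcategory $\mathcal A$ is dense exactly when the full subcategory on $\pi\mathcal A$ is dense in $\mathcal C$.*

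(c) *$\mathcal K(A,-)$ preserves the homotopy colimit of an ordinary filtered diagram $S$ exactly when $\mathcal C(\pi A,-)$ preserves $\operatorname{colim}\pi S$.*

(d) *If $\mathcal K$ satisfies (4), then $\mathcal C$ is locally presentable.*

*Proof.* For cofibrant $G$, the map
$$P\mathcal D(G,\mathcal K(S,Y))\to P\mathcal D(G,\mathcal C(\pi S,\pi Y))$$
is a trivial fibration. Its target is the discrete set of natural transformations $\pi_0G\to\mathcal C(\pi S,\pi Y)$. This gives (a). Taking $G$ to be a cofibrant replacement of $\mathcal K(-,X)|_{\mathcal A}$ gives (b). Part (c) follows from (2.2) with $\lambda=\omega$.

For (d), $\mathcal C$ is homotopy locally presentable by Theorem A(2). By (b) and (c) for the identity of $\mathcal C$, it has a small dense subcategory of $\lambda$-presentable objects for some $\lambda$. So it is locally presentable [AR, 1.20]. ∎

We now construct such categories $\mathcal K$ in which we control the filtered diagrams. Let $F\colon\mathcal B\to\mathcal C$ be an essentially surjective functor between locally small categories. Define a category $\mathcal K_0$ with the objects of $\mathcal B$ and
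$$\mathcal K_0(X,Y)=\mathcal B(X,Y)\ \sqcup\ \big(\mathcal C(FX,FY)\times\{1,2,\dots\}\big).$$
A morphism $f$ of $\mathcal B$ has *length* $\ell(f)=0$ and image $\pi f=Ff$. A pair $(f,n)$ has length $n$ and image $f$. Morphisms of length zero compose as in $\mathcal B$. All other composites are given by $gf=(\pi g\,\pi f,\ \ell(g)+\ell(f))$.

Let $\mathcal K_F$ be the simplicial category whose $n$-simplices from $X$ to $Y$ are the $(n+1)$-tuples in $\mathcal K_0(X,Y)$ with a common image, composed entrywise. Each fibre over a morphism of $\mathcal C$ is the nerve of a nonempty indiscrete groupoid. So Lemma 7.1 applies to $\pi\colon\mathcal K_F\to\mathcal C$.

**Lemma 7.2.** *Let $\mathbb J$ be $\omega_1$-filtered and let $S\colon\mathbb J\to\mathcal K_0$ be a functor. For some $j$, the restriction of $S$ along the final functor $j/\mathbb J\to\mathbb J$ lands in $\mathcal B$.*

*Proof.* Suppose every object is the source of an arrow that $S$ sends to a morphism of positive length. Choose a chain $j_0\to j_1\to\cdots$ of such arrows, and a cocone on it with vertex $k$. Then $S(j_0\to k)$ has length at least $n$ for every $n$, which is impossible. So for some $j$, all arrows out of $j$ are sent to length zero. By additivity of length, so are all arrows of $j/\mathbb J$. ∎

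We shall use that right adjoints between locally presentable categories are accessible [AR, 1.66]. In particular, if a replete reflective subcategory of a locally presentable category is itself locally presentable, it is closed under $\kappa$-filtered colimits for some $\kappa$.

### Completion of Theorem B(a)

Take $\mathcal B$ to be the discrete category on the objects of $\mathcal C$. By Lemma 7.2, every $\omega_1$-filtered diagram in $\mathcal K_0$ becomes constant after a final restriction. So *every* object of $\mathcal K_F$ is homotopy $\omega_1$-presentable. Hence $\mathcal K_F$ is homotopy locally presentable whenever $\mathcal C$ is cocomplete and has a small dense subcategory.

If VP fails, there is such a $\mathcal C$ that is not locally presentable. We recall the example from [AR, 6.12]. There is a proper class of graphs $A_\alpha$ with no morphisms among them other than identities. Let $\mathcal C$ consist of the terminal graphs and the graphs receiving no map from any $A_\alpha$. It is reflective, since every other graph reflects to the terminal one. It is therefore cocomplete and has a small dense subcategory. An $A_\alpha$ of size at least $\kappa$ is not in $\mathcal C$, but it is the $\kappa$-directed union of its subgraphs of size less than $\kappa$, which are. So $\mathcal C$ is not locally presentable.

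By Lemma 7.1(d), $\mathcal K_F$ fails (4). ∎

*Remark.* Taking $\mathcal C=\mathbf{Set}$ shows that DK-equivalences need not preserve homotopy $\lambda$-presentable objects, contrary to one half of [LR, 7.1(3)]. The proof of their main theorem uses only the other half.

### Completion of Theorem B(b)

Fix a regular uncountable $\mu$. Let $\mathbf{BA}_\mu$ be the category of Boolean algebras with joins of fewer than $\mu$ elements, and homomorphisms preserving these joins. It is a variety with operations of arity less than $\mu$. Let $\mathcal C$ be the reflective subcategory of algebras that embed in a power of $2$.

Let $\mathcal B$ have as objects the pairs $(B,T)$, where $B\in\mathbf{BA}_\mu$ and $T$ is a set, equipped with a pairing $B\times T\to2$ such that the maps $\langle-,t\rangle$ are homomorphisms that jointly separate the points of $B$. A morphism consists of a homomorphism $B\to B'$ and a function $T\to T'$ that preserve the pairing. The functor $F(B,T)=B$ maps onto the objects of $\mathcal C$.

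Put $\lambda=(2^\mu)^+$. Let $\mathcal A\subseteq\mathcal K_F$ be the full subcategory on representatives of the pairs with $|B|,|T|\le2^\mu$. Since $(2^\mu)^{<\mu}=2^\mu$, each pair is the $\lambda$-directed union of its subpairs of this size, and algebras of this size are $\lambda$-presentable in $\mathbf{BA}_\mu$. In particular, every object of $\mathcal K_F$ is the homotopy colimit of a $\lambda$-filtered diagram in $\mathcal A_0$.

For a $\lambda$-filtered diagram $(B_j,T_j)$ in $\mathcal B$, the induced pairing of $\operatorname{colim}B_j$ with $\operatorname{colim}T_j$ still separates points. So the colimit of the $B_j$ in $\mathbf{BA}_\mu$ lies in $\mathcal C$. By Lemmas 7.2 and 7.1(c), the objects of $\mathcal A$ are homotopy $\lambda$-presentable. Thus $\mathcal K_F$ is strongly homotopy locally presentable.

Suppose $\mathcal K_F$ satisfies (4). Then $\mathcal C$ is locally presentable, so it is closed in $\mathbf{BA}_\mu$ under $\kappa$-filtered colimits for some regular $\kappa\ge\mu$. Let $\mathfrak F$ be a $\kappa$-complete proper filter on a set $N$. The $\kappa$-directed colimit $\operatorname{colim}_{u\in\mathfrak F}2^u$ is a nontrivial algebra in $\mathcal C$, so it has a homomorphism to $2$. The resulting homomorphism $2^N\to2$ is a $\mu$-complete ultrafilter extending $\mathfrak F$. As $\mu$ was arbitrary, SC holds. ∎

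### Proof of Theorem B(c)

Let $\mathcal C=\mathbf{Set}\times[0,1]$, with the interval viewed as a poset, and take $\mathcal B$ discrete on the objects of $\mathcal C$. The category $\mathcal C$ is locally presentable. With isomorphisms as weak equivalences, it is a combinatorial simplicial model category. Its generating cofibrations are $\emptyset\to A$ and $A\sqcup A\to A$, for $A$ in a dense set. So $\pi\colon\mathcal K_F\to\mathcal C=\operatorname{Int}\mathcal C$ shows that $\mathcal K_F$ satisfies (4).

Suppose $\mathcal A$ and $\lambda$ witness strong homotopy local presentability. If $\lambda>\omega$, Lemma 7.2 makes every object of $\mathcal C$ isomorphic to an object of $\mathcal A$. This is impossible, since $\mathcal A$ is small.

If $\lambda=\omega$, note that every $\omega$-chain in $\mathcal C$ lifts to $\mathcal K_0$. For $r>0$, the object $(X,r)$ is the colimit of a chain $(X,r_n)$ with $r_n<r$, and its identity factors through no stage. So all objects of $\mathcal A$ have second coordinate $0$. The same then holds for their colimits, a contradiction. ∎

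## 8. Proof of Theorem C

It is known that a left Bousfield localization can fail to exist without left properness; see [BW]. The idea of looking among finite posets comes from an example of Reid Barton. Here we must rule out *every* model category presenting the given enriched homotopy theory.

Let $V$ be the pentagon lattice, with $0<t<1<\top$ and $0<x<\top$. Give it the commutative multiplication with zero $0$, unit $1$, and
$$t^2=t,\qquad tx=x,\qquad x^2=0,\qquad t\top=\top^2=\top,\qquad x\top=x.$$
The subset $\{0,t,x,\top\}$ is the semiring of dual numbers over the Boolean semiring, with unit $t$. The monoid $V$ is obtained from it by adjoining a new unit, so it is associative. Multiplication by each element is monotone and preserves $0$ and the only nontrivial joins, $x\vee t=x\vee1=\top$. So $V$ is a locally presentable closed symmetric monoidal category.

Let $C$ be either $C_1=\{0,t,1\}$ or $C_2=\{0,1\}$, and let $Qv$ be the largest element of $C$ below $v$. Declare every map to be a fibration. Declare $u\le v$ to be a weak equivalence if $Qu=Qv$, and a cofibration if $v=u\vee Qv$.

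Trivial cofibrations are identities, and $u\le u\vee Qv\le v$ gives the other factorization. For lifting, suppose that $v=u\vee Qv$, $u\le u'$, $v\le v'$ and $Qu'=Qv'$. Then $Qv\le u'$, so $v\le u'$. For $c,c'\in C$, the pushout-product of $u\le u\vee c$ and $u'\le u'\vee c'$ has the form $w\le w\vee cc'$, and is a cofibration.

We obtain combinatorial monoidal model categories $\mathcal V_1$ and $\mathcal V_2$ with cofibrant unit. The monoid axiom holds trivially. In $\mathcal V_2$, a nonidentity cofibration has the form $u\le u\vee1$, and every map between elements $\ge1$ is a weak equivalence. So $\mathcal V_2$ is left proper.

The underlying category of any $V$-category is a preorder.

**Lemma 8.1.** *There is no model $\mathcal V_i$-category whose fibrant and cofibrant objects are, up to isomorphism, exactly two objects $b<a$ with $t\cdot a\le b$.*

*Proof.* Suppose there is one. Choose weak equivalences $c\le x\cdot a\le z$ with $c$ cofibrant and $z$ fibrant. Replacing $c$ fibrantly and $z$ cofibrantly shows that $c\le a$ and $b\le z$. Since $1\le x\vee t$, we have
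$$a\le x\cdot a\vee t\cdot a\le z,\qquad c\le x\cdot c\vee t\cdot c\le x^2\cdot a\vee t\cdot a\le b.$$
In the homotopy category we therefore have a morphism $a\to z\cong c\to b$. As $a$ is cofibrant and $b$ is fibrant, it is represented by a map $a\le b$. This is a contradiction. ∎

Let $\mathcal K$ be the $V$-category with objects $a,b$, with $\mathcal K(a,b)=t$, and with all other hom-objects equal to $1$. Over either base, it is fibrant and its homotopy category is the poset $b<a$.

**(a)** In $\mathcal V_1$, an object $z$ lies in $\operatorname{Loc}\{0\to t\}$ exactly when $1\le[t,z]$, that is, when $t\le z$. The cofibrant such objects are $t$ and $1$. Their internal homs are $[1,t]=t$ and $[t,t]=[t,1]=[1,1]=1$. Thus $\mathcal K\cong(\operatorname{Loc}\{0\to t\})^\circ$, which is coherently locally presentable by Theorem A.

Suppose $\mathcal K$ is DK-equivalent to $\operatorname{Int}\mathcal M$. Then $\operatorname{Int}\mathcal M$ has two objects $b<a$ up to isomorphism, and $\mathcal M(a,b)\simeq t$. Hence $t=Q\mathcal M(a,b)\le\mathcal M(a,b)$, so $t\cdot a\le b$. This contradicts Lemma 8.1.

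**(b)** Over $\mathcal V_2$, let $\mathcal K'$ be $\mathcal K$ with the hom-object $t$ replaced by $0$. The identity on objects gives a DK-equivalence $\mathcal K'\to\mathcal K$. The assignment $a\mapsto1$, $b\mapsto0$ gives a DK-equivalence $\mathcal K'\to\operatorname{Int}\mathcal V_2$. On the other hand, a DK-equivalence $W\colon\mathcal K\to\operatorname{Int}\mathcal M$ would give $t\le\mathcal M(Wa,Wb)$, again contradicting Lemma 8.1. ∎
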